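# A short proof of the Bahadur representation for local multiple-output quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin, Lu, Paindaveine and Šiman [*Bernoulli* (2015) **21** 1435–1466] gave Bahadur representations, and deduced asymptotic normality, for local constant and local bilinear estimators of conditional quantile/depth hyperplanes. We give a one-page proof of these representations. It evaluates the subgradient inequality at one point of a fixed finite grid, and needs neither stochastic equicontinuity nor the convexity lemma. The printed statement omits two conditions that its original proof uses, and we show by example that it is false without either. We also obtain asymptotic normality for all admissible bandwidths, with corrected expressions for the covariance and the local constant bias.

## 1. Introduction

### 1.1. Bahadur representations: From uniform approximation to a single test point

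Hallin, Lu, Paindaveine and Šiman [5] (hereafter HLPŠ) estimate the conditional halfspace depth contours of a multivariate response by kernel-weighted versions of the directional quantiles of [7]. Their main result, Theorem 5.1, approximates the estimation error by a sum of independent terms. Asymptotic normality, their Theorem 5.2, is deduced from it.

The usual proofs of such results first approximate a random function uniformly on compact sets, and then locate its zero or minimizer. Our objective is to show that the first step can be skipped. For a convex criterion, the score at any fixed point confines the estimator to a halfspace. One well-chosen halfspace excludes a large remainder, and it can be chosen from a finite list fixed in advance. A law of large numbers at fixed points therefore suffices.

Theorems 5.1 and 5.2 of HLPŠ cannot be proved verbatim, because they are false as printed. The original proof of Theorem 5.1 uses two unstated conditions:

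- a passage to the limit under an integral sign, in Lemmas A.2 and A.4 of HLPŠ;
- tightness of the linear term, which their Lemma A.1 requires, while their Lemma A.6 controls only its variance.

We prove Theorem 5.1 with exactly these two additions and show that neither can be dropped. We also give the form that the representation takes when the linear term is not tight.

### 1.2. Motivating examples

The method is easiest to see for a sample median. The sign of the score at a point tells on which side of that point the median lies. Two evaluations, one on each side of the linear approximation, thus trap the median. The approximation is random but tight, so both points can be taken from a fixed finite grid.

In higher dimensions, suppose that the estimator is far from its linear approximation. Take a small step from the approximation towards the estimator, and round to the grid. The score there points back towards the approximation, whereas convexity forces it to point towards the estimator. Lemma A.1 expresses this contradiction as one inner product.

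The need for the two additional conditions already shows with a bivariate response $(Y,T)$ and a scalar regressor $W$. In the model $Y=W^2+\varepsilon$, a large bandwidth makes the linear term diverge, and the remainder can diverge with it. If instead $Y$ is a random multiple of $T$ with positive probability, mass accumulates near the quantile line without appearing in the conditional densities on that line. The matrix in the representation is then the wrong one. Section 4 gives the details.

### 1.3. Relation to the literature

#### 1.3.1. Uniform linearity of the score

The proof in HLPŠ has six lemmas and follows the tradition of Jurečková [9]. It takes stochastic equicontinuity of the score from [6], an approximate first-order condition from Ruppert and Carroll [17], and a monotonicity argument from Koenker and Zhao [12]. None of these is needed here.

#### 1.3.2. Convexity arguments

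The simplest earlier method known to us is that of Pollard [15] and Hjort and Pollard [8]. It was applied to local linear fitting by Fan, Hu and Truong [3]; see Brunel [2] for a recent account. Besides a mean and variance calculation, it has three ingredients:

1. a quadratic expansion of the criterion, for quantiles usually through Knight's identity [11];
2. the convexity lemma, which turns pointwise into uniform convergence;
3. a lemma on the nearness of minimizers.

We keep the mean and variance calculation, carried out directly on indicators, and replace all three ingredients by Lemma A.1. No random function is ever bounded over an infinite set.

The ideas behind that lemma are classical. Testing a variational inequality at deterministic points is Minty's device [13], and reading a subgradient as a halfspace constraint underlies Kelley's cutting planes [10]. Finite grids appear in [15] and in Niemiro's treatment of subgradients [14], and Ritov [16] exploits monotonicity of random fields. Those works aim at uniform control, whereas we use a single grid point and interpolate nothing. Centering at the zero of the expected score is also a known device; see Guerre and Sabbah [4].

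### 1.4. Outline of the paper

Section 2 defines the estimators and records the only property of them that we use. Section 3 states the assumptions and results. Section 4 contains the counterexamples, and Section 5 concludes. Proofs are in the Appendix.

## 2. Local constant and local bilinear estimators

Let $\mathbf Y\in\mathbb R^m$ be the response and $W\in\mathbb R^{p-1}$ the regressor. Fix $\tau\in(0,1)$, a point $w_0$, and an orthogonal matrix $(u,\Gamma_u)$ with first column $u$. Write
$$Y:=u'\mathbf Y,\qquad T:=\Gamma_u'\mathbf Y,\qquad X:=(1,T')',\qquad x:=(1,t')'.$$
Put $\psi(z):=\tau-I[z<0]$ and $\rho(z):=z\psi(z)$. The conditional quantile hyperplane at $w$ has coefficient vector $\beta(w)$, the minimizer of
$$b\mapsto \mathrm E[\rho(Y-b'X)\mid W=w].$$
As in HLPŠ, this definition presupposes finite conditional first moments. Let $\beta_0:=\beta(w_0)$, and let $\dot\beta$ be the Jacobian matrix of $\beta$ at $w_0$.

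The local constant ($r=c$) and local bilinear ($r=\ell$) methods are treated together, with the following notation.

| | $k(v)$ | target $\theta$ | scaling $M_h$ |
|---|---|---|---|
| $r=c$ | $1$ | $\beta_0$ | $I_m$ |
| $r=\ell$ | $(1,v')'$ | $\operatorname{vec}[(\beta_0,\dot\beta)']$ | $I_m\otimes\operatorname{diag}(1,hI_{p-1})$ |

For a kernel $K$ and a bandwidth $h=h_n$, put
$$H:=\sqrt{nh^{p-1}},\qquad v_i:=(W_i-w_0)/h,\qquad K_i:=K(v_i),\qquad \xi_i:=X_i\otimes k(v_i).$$
The estimator $\hat\theta$ of HLPŠ is defined by the requirement that $\hat\vartheta:=M_h\hat\theta$ minimize $\sum_iK_i\rho(Y_i-\vartheta'\xi_i)$. Any measurable choice of minimizer is allowed. The rescaled target $\vartheta_n:=M_h\theta$ tends to $\vartheta_0:=\beta_0\otimes k(0)$. Note that
$$\vartheta'\xi_i=b_\vartheta(v_i)'X_i,\qquad\text{where } b_\vartheta(v):=(I_m\otimes k(v)')\vartheta\quad\text{and}\quad b_{\vartheta_0}\equiv\beta_0 .$$

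Define the score and its normalized value at the target by
$$S_n(\vartheta):=H^{-2}\sum_{i=1}^nK_i\,\psi(Y_i-\vartheta'\xi_i)\,\xi_i,\qquad V_n:=HS_n(\vartheta_n).$$
For all $y,z$ we have $\rho(y)-\rho(z)\ge\psi(z)(y-z)$. Take $y=Y_i-\hat\vartheta'\xi_i$ and $z=Y_i-\vartheta'\xi_i$, multiply by $K_i$, and sum. The left-hand side is then nonpositive, so
$$S_n(\vartheta)'(\hat\vartheta-\vartheta)\ge0\qquad\text{for every }\vartheta. \tag{2.1}$$

## 3. Asymptotics

The first three assumptions come from HLPŠ.

**Assumption (A1).**

(i) The observations $(W_i,\mathbf Y_i)$ are i.i.d. copies of $(W,\mathbf Y)$.

(ii) The density $f$ of $W$ is continuous and positive at $w_0$.

(iii) For $w$ near $w_0$, $(Y,T)$ has a conditional density $g(s,t\mid w)$ given $W=w$. For almost every $t$, it is continuous in $(s,w)$ at $(\beta_0'x,w_0)$.

(iv) With $G(b,w):=\int xx'g(b'x,t\mid w)\,dt$, the matrix $G:=G(\beta_0,w_0)$ is finite and positive definite.

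(v) The map $\beta$ is continuously differentiable at $w_0$.

**Assumption (A2).** (i) $K$ is a bounded probability density with compact support. (ii) $\int vK(v)\,dv=0$.

**Assumption (A3).** $h\to0$ and $H\to\infty$.

Part (iii) of (A1) follows from (A1)(iii)–(iv) of HLPŠ, with null sets understood in the Lebesgue sense. Part (v) appears in the statement of their Theorem 5.1. Since $K$ is a density, the matrices
$$\Lambda:=\int kk'K\,dv\qquad\text{and}\qquad D:=f(w_0)\,G\otimes\Lambda$$
are positive definite. For $r=c$, and under (A2)(ii) for $r=\ell$, $D^{-1}$ is the matrix $\boldsymbol\eta^r_{\boldsymbol\tau;\mathbf w_0}$ of HLPŠ.

The missing passage to the limit is the following.

**Assumption (B1).** $\operatorname{tr}G(b,w)\to\operatorname{tr}G$ as $(b,w)\to(\beta_0,w_0)$.

By dominated convergence, this holds whenever $g(s,t\mid w)\le\bar g(t)$ for $w$ near $w_0$, with $\int\|x\|^2\bar g(t)\,dt<\infty$. The Gaussian models simulated in HLPŠ are of this kind.

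**Theorem 3.1 (Bahadur representations).** *Let (A1), (A2)(i), (A3) and (B1) hold, and let $r=c$ or $\ell$. If $V_n=O_{\rm P}(1)$, then*
$$HM_h(\hat\theta-\theta)=D^{-1}V_n+o_{\rm P}(1). \tag{3.1}$$
*More generally, if $V_n=O_{\rm P}(s_n)$ for numbers $1\le s_n=o(H)$, then (3.1) holds with remainder $o_{\rm P}(s_n)$.*

Equation (3.1) is the representation (5.4) of HLPŠ. No second moments have been assumed so far. They enter with asymptotic normality, through the first of the next three assumptions. Only (A4) is in HLPŠ.

**Assumption (B2).** $\|X\|^2$ is uniformly integrable under the conditional laws given $W=w$, for $w$ near $w_0$. Moreover, $J(w):=\mathrm E[\psi^2(Y-\beta(w)'X)XX'\mid W=w]$ is continuous at $w_0$.

**Assumption (A4).** $\beta$ is twice continuously differentiable at $w_0$. If $r=c$, $f$ is continuously differentiable at $w_0$.

**Assumption (B3).** If $r=c$, the map $G_1(w):=\int_0^1G(\beta_0+\lambda(\beta(w)-\beta_0),w)\,d\lambda$ is differentiable at $w_0$.

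Writing $\dot f[v]$, $\dot G_1[v]$ and $\ddot\beta[v,v]$ for directional derivatives at $w_0$, define
$$\Omega:=f(w_0)\,J(w_0)\otimes\int kk'K^2\,dv,\qquad B^\ell:=\int\ddot\beta[v,v]\otimes\Lambda^{-1}k(v)\,K(v)\,dv,$$
$$B^c:=\int\Big\{\ddot\beta[v,v]+2\Big(\frac{\dot f[v]}{f(w_0)}I_m+G^{-1}\dot G_1[v]\Big)\dot\beta v\Big\}K(v)\,dv .$$

**Theorem 3.2 (Asymptotic normality).** *Let (A1), (A2)(i), (A3), (B1) and (B2) hold, and let $r=c$ or $\ell$.*

*(i) We have $\mathrm EV_n=O(Hh)$, and there are nonrandom vectors $\delta_n=(D^{-1}+o(1))\,\mathrm EV_n/H$ such that*
$$H\{M_h(\hat\theta-\theta)-\delta_n\}=D^{-1}(V_n-\mathrm EV_n)+o_{\rm P}(1)\ \xrightarrow{\ \mathcal L\ }\ \mathcal N(0,D^{-1}\Omega D^{-1}). \tag{3.2}$$

*(ii) If (A2)(ii), (A4) and (B3) also hold, then $\delta_n=\frac{h^2}{2}B^r+o(h^2)$. If in addition $nh^{p+3}=O(1)$, then (3.1) holds, and $\delta_n$ may be replaced by $\frac{h^2}2B^r$ in (3.2).*

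**Remark 3.1.** By part (i), for every bandwidth satisfying (A3), representation (3.1) holds up to a nonrandom term of order $o(\|\mathrm EV_n\|)$. That term vanishes in the limit if $nh^{p+1}=O(1)$. Under the conditions of part (ii), it vanishes if $nh^{p+3}=O(1)$, which includes the mean square optimal rate.

**Remark 3.2.** The formulas compare with Theorem 5.2 of HLPŠ as follows.

- The vector $B^\ell$ is theirs. They also multiply it by $M_h$, which makes no difference for symmetric kernels.
- Their $B^c$ lacks the term in $\dot G_1$. Terms of this kind are known in the single-output case [18].
- Their covariance equals ours when $J(w_0)=\tau(1-\tau)\mathrm E[XX'\mid W=w_0]$ and, for $r=\ell$, $\int vK^2(v)\,dv=0$. The former identity holds if $\tau=1/2$, or if $\beta_0'X$ is the conditional $\tau$-quantile of $Y$ given $T$ and $W=w_0$. In general the sandwich form of misspecified quantile regression [1] is needed.

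## 4. Four counterexamples

All four examples satisfy every assumption of HLPŠ. The first two concern their Theorem 5.1, and the last two the formulas in their Theorem 5.2.

Throughout, $m=p=2$, $w_0=0$, and $K$ is the uniform density on $[-1,1]$. The variables $W$, $T$ and $v$ are uniform on $[-1,1]$, and independent of each other and of the noise variables. Except in Example 3, $\tau=1/2$. The distribution function of $\varepsilon$ is $F$. We use the fact, shown in the proof of Theorem 3.2, that $\vartheta_n+\delta_n$ is the unique zero of $\mathrm ES_n$ near $\vartheta_0$.

**Example 1 (Tightness cannot be dropped).** Let $r=\ell$, and take *any* bandwidth sequence satisfying (A3) with $nh^5\to\infty$, that is, $Hh^2\to\infty$. The function
$$\omega(s):=\sup_n\,(Hh^2)^{-1/2}\min(1,3s_+/h^2)$$
is continuous and nondecreasing, and vanishes for $s\le0$. Let $Y=W^2+\varepsilon$, where $\varepsilon$ has median zero and a continuous, compactly supported density equal to $1+\omega(-s)$ near $0$. Then $\beta(w)=(w^2,0)'$, (B1) and (B2) hold, and $F(s)=\frac12+s-\int_0^{-s}\omega$ near $0$.

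By symmetry, $\delta_n=(d_n,0,0,0)'$ with $\mathrm EF(d_n-h^2v^2)=\frac12$. Theorem 3.2(ii) gives $d_n\sim h^2/3$. The first entry of $D^{-1}\mathrm EV_n/H$ is $e_n=\frac12-\mathrm EF(-h^2v^2)$. Hence
$$e_n-d_n=\mathrm E\int_{h^2v^2-d_n}^{h^2v^2}\omega(s)\,ds,\qquad d_n-\frac{h^2}3=\mathrm E\int_0^{h^2v^2-d_n}\omega(s)\,ds .$$
Restricting to $|v|\ge0.9$ shows that both quantities eventually exceed a positive multiple of $h^2\omega(h^2/3)$. Since $Hh^2\omega(h^2/3)\ge(Hh^2)^{1/2}$, both diverge when multiplied by $H$.

By (3.2), the remainder in (3.1) diverges, and so does the statistic centered at $h^2B^\ell/2$. For $p=2$, the bandwidth range in Theorem 3.2(ii) therefore cannot be enlarged.

**Example 2 (Assumption (B1) cannot be dropped).** With probability $1/2$ each, let $Y$ be uniform on $[-1,1]$ or equal to $TU$, where $U$ is uniform on $[-2,-1]\cup[1,2]$. Given $T=t\ne0$, $Y$ is symmetric, with density $1/4$ on $(-|t|,|t|)$. Thus $\beta\equiv0$ and $G=\frac14\operatorname{diag}(1,\frac13)$. Also, $V_n$ is centered and has a nondegenerate normal limit.

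For small $b=(b_1,b_2)'$, the set $\{t:|tU|<|b'x|\}$ is an interval within $O(\|b\|)$ of the origin. Its length is $2|b_1|/|U|+O(\|b\|^2)$, and $b'x$ has the sign of $b_1$ on it. Since $\mathrm E|U|^{-1}=\log2$,
$$\mathrm E[\{\psi(Y)-\psi(Y-b'X)\}X]=G^*b+O(\|b\|^2),\qquad G^*:=G+\tfrac{\log2}4\operatorname{diag}(1,0).$$
Moreover, $\mathrm E|\psi(Y)-\psi(Y-b'X)|=O(\|b\|)$. As $X$ is bounded and $\vartheta_n=0$, these two facts can replace Lemma A.2 in the proof of Theorem 3.1. That proof then gives (3.1) with $G^*$ in place of $G$. So (3.1) itself fails, for both methods and every bandwidth.

**Example 3 (The covariance).** Let $Y=T^2+\varepsilon$ with $\varepsilon$ standard normal, and let $\tau\neq1/2$. By symmetry, $\beta\equiv(a,0)'$ for some $a$. The variable $\mathrm E[\psi(Y-a)\mid T]=\tau-F(a-T^2)$ is centered and strictly increasing in $T^2$, so $\mathrm E[\psi(Y-a)T^2]>0$. The identity $\psi^2=\tau(1-\tau)+(2\tau-1)\psi$ then gives $J_{22}\ne\tau(1-\tau)\mathrm ET^2$. The printed covariance is therefore incorrect here.

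**Example 4 (The local constant bias).** Let $r=c$ and $Y=W+\varepsilon$. Here $\varepsilon$ has median zero and a continuous, compactly supported density equal to $1+\operatorname{sign}(s)|s|^\alpha$ near $0$, with $0<\alpha\le1$. The printed bias is zero. However, $\delta_n=(d_n,0)'$ with $d_n=O(h)$ and $\mathrm EF(d_n-hv)=\frac12$, so
$$d_n=-\frac{\mathrm E|d_n-hv|^{1+\alpha}}{1+\alpha}\sim-\frac{h^{1+\alpha}}{(1+\alpha)(2+\alpha)}.$$
For $\alpha=1$ this is the contribution of $\dot G_1$ to $B^c$. For $\alpha<1$ the bias is not even of order $h^2$, so (B3) cannot be omitted.

## 5. Conclusion

The Bahadur representations for both local estimators follow from inequality (2.1), a law of large numbers at fixed points, and one inner product. Consistency and the rate of convergence need no separate argument, and ties among residuals play no role. Lemma A.1 does not involve the check function or the kernel, so it applies equally to other convex M-estimators.

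## Appendix: Proofs of asymptotic results

Below, $C$ denotes constants that depend on neither $n$ nor the truncation level $L$. The variable $v$ ranges over the compact support of $K$.

**Lemma A.1.** *Let $\langle\cdot,\cdot\rangle$ be an inner product on $\mathbb R^N$. Let $a_n$, $z_n$ and $R_n(q)$, $q\in\mathbb R^N$, be random vectors such that $a_n=O_{\rm P}(1)$ and, for each fixed $q$,*
$$R_n(q)=o_{\rm P}(1)\qquad\text{and}\qquad\langle a_n-q-R_n(q),\,z_n-q\rangle\ge0 .$$
*Then $z_n-a_n=o_{\rm P}(1)$.*

**Proof.** Use the norm $|\cdot|$ of the inner product, and fix $M,\kappa>0$. Choose a finite set $Q$ that comes within $\kappa$ of every point of norm at most $M+4\kappa$. Consider the event on which $|a_n|\le M$ and $\max_{q\in Q}|R_n(q)|\le\kappa$.

On this event, write $z_n=a_n+\lambda e$ with $|e|=1$, and suppose that $\lambda>7\kappa$. Pick $q=a_n+4\kappa e+y\in Q$ with $|y|\le\kappa$. Since $|y+R_n(q)|\le2\kappa$,
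$$0\ \ge\ \big\langle4\kappa e+y+R_n(q),\ (\lambda-4\kappa)e-y\big\rangle\ \ge\ 2\kappa(\lambda-4\kappa)-6\kappa^2\ =\ 2\kappa(\lambda-7\kappa)\ >\ 0,$$
a contradiction. Hence $\limsup_n\mathrm P[|z_n-a_n|>7\kappa]\le\limsup_n\mathrm P[|a_n|>M]$. Let $M\to\infty$. ∎

For $b,\tilde b\in\mathbb R^m$, put
$$\Psi:=\psi(Y-b'X)-\psi(Y-\tilde b'X),\qquad \bar G(b,\tilde b,w):=\int_0^1G(b+\lambda(\tilde b-b),w)\,d\lambda .$$
Let $\gamma(L):=\int_{\|x\|>L}\|x\|^2g(\beta_0'x,t\mid w_0)\,dt$. By (A1)(iv), $\gamma(L)$ is finite and tends to $0$ as $L\to\infty$.

**Lemma A.2.** *Let (A1) and (B1) hold, and fix $L\ge0$. As $(b,\tilde b,w)\to(\beta_0,\beta_0,w_0)$, we have $\bar G(b,\tilde b,w)\to G$ and*
$$\mathrm E[\Psi X\mid W=w]=\bar G(b,\tilde b,w)(\tilde b-b), \tag{A.1}$$
$$\mathrm E\big[\,|\Psi|\,\|X\|\,I[\|X\|>L]\,\big|\,W=w\big]\le(\gamma(L)+o(1))\|\tilde b-b\|. \tag{A.2}$$

**Proof.** The nonnegative functions $t\mapsto\|x\|^2g(b'x,t\mid w)$ converge almost everywhere by (A1)(iii), and their integrals converge to that of the limit by (B1). By Scheffé's lemma they converge in $L^1$. Thus $G(b,w)\to G$, and the integrals over $\{\|x\|>L\}$ tend to $\gamma(L)$.

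As a function of $Y$, $\Psi$ is the indicator of the interval between $b'X$ and $\tilde b'X$, times the sign of $X'(\tilde b-b)$. Its integral against $g(\cdot,t\mid w)$ is therefore
$$x'(\tilde b-b)\int_0^1g\big((b+\lambda(\tilde b-b))'x,\,t\mid w\big)\,d\lambda ,$$
and that of $|\Psi|$ is the absolute value of this. Multiply by $x$ and by $\|x\|I[\|x\|>L]$, respectively, and integrate over $t$. ∎

**Proof of Theorem 3.1.** The argument uses only that $\vartheta_n$ is nonrandom and tends to $\vartheta_0$.

Condition on $W=w:=w_0+hv$ and apply (A.1). As $n\to\infty$ and $\vartheta,\tilde\vartheta\to\vartheta_0$ jointly,
$$\begin{aligned}\mathrm E[S_n(\vartheta)-S_n(\tilde\vartheta)]&=\Big[\int K(v)f(w)\,\bar G\big(b_\vartheta(v),b_{\tilde\vartheta}(v),w\big)\otimes k(v)k(v)'\,dv\Big](\tilde\vartheta-\vartheta)\\&=(D+o(1))(\tilde\vartheta-\vartheta).\end{aligned} \tag{A.3}$$

Put $\epsilon_n:=s_n/H\to0$, fix $q$, and let
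$$\Delta_n(q):=\epsilon_n^{-1}\{S_n(\vartheta_n)-S_n(\vartheta_n+\epsilon_nq)\}=:\sum_{i=1}^n\zeta_i .$$
By (A.3), $\mathrm E\Delta_n(q)\to Dq$. The $\zeta_i$ are i.i.d., and $\|\zeta_i\|\le C\|X_i\|/H$ because $s_n\ge1$. The same conditioning, now with (A.2), gives
$$n\,\mathrm E\big[\|\zeta_1\|\,I[\|X_1\|>L]\big]\le C\gamma(L)+o(1).$$
Taking $L=0$ shows that $n\mathrm E\|\zeta_1\|=O(1)$. So the sum of the terms $\zeta_iI[\|X_i\|\le L]$ has total variance at most $(CL/H)\,n\mathrm E\|\zeta_1\|\to0$. It follows that
$$\limsup_n\mathrm E\|\Delta_n(q)-\mathrm E\Delta_n(q)\|\le2C\gamma(L).$$
Letting $L\to\infty$, we obtain $R_n(q):=D^{-1}\Delta_n(q)-q=o_{\rm P}(1)$.

Finally, put $a_n:=D^{-1}V_n/s_n=O_{\rm P}(1)$ and $z_n:=(\hat\vartheta-\vartheta_n)/\epsilon_n$. Then $S_n(\vartheta_n+\epsilon_nq)=\epsilon_nD(a_n-q-R_n(q))$, so (2.1) at $\vartheta_n+\epsilon_nq$ reads
$$(a_n-q-R_n(q))'D(z_n-q)\ge0 .$$
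Lemma A.1, with $\langle y,z\rangle=y'Dz$, yields $z_n-a_n=o_{\rm P}(1)$. Multiply by $s_n$. ∎

**Proof of Theorem 3.2.** (i) Since $Y$ has a conditional density, the criterion defining $\beta(w)$ is differentiable, by dominated convergence. Hence $\mathrm E[\psi(Y-\beta(w)'X)X\mid W=w]=0$, and
$$U_n:=H^{-1}\sum_{i=1}^nK_i\,\psi(Y_i-\beta(W_i)'X_i)\,\xi_i$$
is centered. By (B2), its covariance $\int K^2(v)f(w)\,J(w)\otimes kk'\,dv$, where $w=w_0+hv$, tends to $\Omega$. Its terms are bounded by $CK_i\|X_i\|/H$, so the uniform integrability in (B2) gives Lindeberg's condition. Thus $U_n\xrightarrow{\mathcal L}\mathcal N(0,\Omega)$.

Let $\tilde\vartheta_n\to\vartheta_0$ be nonrandom. The total variance of $HS_n(\tilde\vartheta_n)-U_n$ is at most $C\sup_v\mathrm E[|\Psi|\,\|X\|^2\mid W=w]$, where $\Psi$ is taken at $b=b_{\tilde\vartheta_n}(v)$ and $\tilde b=\beta(w)$. The contribution of $\{\|X\|\le L\}$ tends to zero by (A.2). That of $\{\|X\|>L\}$ is uniformly small for large $L$ by (B2). Therefore
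$$H\{S_n(\tilde\vartheta_n)-\mathrm ES_n(\tilde\vartheta_n)\}=U_n+o_{\rm P}(1). \tag{A.4}$$
Subtracting $\mathrm EU_n/H=0$ and using (A.1) with $b=b_{\vartheta_n}(v)$, we also get
$$\mathrm ES_n(\vartheta_n)=\int K(v)f(w)\,\big[\bar G(b,\beta(w),w)(\beta(w)-b)\big]\otimes k(v)\,dv=O(h). \tag{A.5}$$

By (A.3), for large $n$ the map $\vartheta\mapsto\vartheta+D^{-1}\mathrm ES_n(\vartheta)$ is $\frac12$-Lipschitz on a fixed neighborhood of $\vartheta_0$. It therefore sends the closed ball with center $\vartheta_n$ and radius $2\|D^{-1}\mathrm ES_n(\vartheta_n)\|=O(h)$ into itself. Its fixed point $\vartheta_n^*$ is the unique zero of $\mathrm ES_n$ in that neighborhood, and $\vartheta_n^*\to\vartheta_0$. Set $\delta_n:=\vartheta_n^*-\vartheta_n$. Then (A.3) gives $\delta_n=(D^{-1}+o(1))\mathrm ES_n(\vartheta_n)$.

By (A.4), both $HS_n(\vartheta_n^*)$ and $V_n-\mathrm EV_n$ equal $U_n+o_{\rm P}(1)$. In particular, $HS_n(\vartheta_n^*)$ is tight. The proof of Theorem 3.1, with $\vartheta_n^*$ in place of $\vartheta_n$, gives $H(\hat\vartheta-\vartheta_n^*)=D^{-1}U_n+o_{\rm P}(1)$. This proves (3.2).

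(ii) For $r=\ell$, we have $b=\beta_0+h\dot\beta v$ in (A.5). Uniformly in $v$, $\beta(w)-b=\frac{h^2}2\ddot\beta[v,v]+o(h^2)$ and $f(w)\bar G\to f(w_0)G$. Hence $\mathrm ES_n(\vartheta_n)=\frac{h^2}2DB^\ell+o(h^2)$.

For $r=c$, we have $b=\beta_0$, and the integrand in (A.5) is $K(v)$ times
$$\Big\{f(w_0)G+h\big(\dot f[v]G+f(w_0)\dot G_1[v]\big)+o(h)\Big\}\Big\{h\dot\beta v+\tfrac{h^2}2\ddot\beta[v,v]+o(h^2)\Big\}.$$
The term of order $h$ integrates to zero by (A2)(ii), which leaves $\frac{h^2}2DB^c+o(h^2)$.

In both cases $\delta_n=\frac{h^2}2B^r+o(h^2)$. If $nh^{p+3}=H^2h^4$ is bounded, then $V_n=O_{\rm P}(1)$ and $H(\delta_n-\frac{h^2}2B^r)\to0$. The last two claims follow. ∎
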